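# Compact quotients of symmetric spaces of signature (2,2): a proof by Stokes' theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maeta and Kath–Lyko showed that exactly two indecomposable non-semisimple symmetric spaces of signature $(2,2)$ have compact quotients. We give a short proof that uses neither the classification of these spaces, nor their isometry groups, nor any structure theory of discrete groups. Outside the two exceptional cases, the volume form on a finite cover of a compact quotient would be exact. The proof also applies to closed locally symmetric manifolds that are not assumed to be complete.

## 1. Introduction

Manifolds are connected and, as in [KL], symmetric spaces are simply connected. A symmetric space $X$ is *indecomposable* if it is not a non-trivial pseudo-Riemannian product, and *semisimple* if its transvection group is semisimple. A *compact quotient* of $X$ is a compact manifold $\Gamma\backslash X$, where $\Gamma$ is a discrete subgroup of the full isometry group acting properly and freely.

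Let $E=\mathbb R^2$ with the scalar product $\langle z,z\rangle=-z_1^2+z_2^2$. For $\varepsilon=\pm1$, let $P_\varepsilon$ be $\mathbb R\times E\times\mathbb R$ with coordinates $(u,z,v)$ and metric
$$
g_\varepsilon=2\,du\,dv+\langle dz,dz\rangle+\varepsilon\langle z,z\rangle\,du^2 .
$$
This is the space called $X_1(\varepsilon,-\varepsilon,1)$ in [KL].

**Theorem A** (Maeta [Ma]; Kath–Lyko [KL, Theorem 1.1]). *An indecomposable non-semisimple symmetric space of signature $(2,2)$ has a compact quotient if and only if it is isometric to $P_1$ or $P_{-1}$.*

**Previous work.** The only earlier proof I know starts from the classification of Kath and Olbrich [KO], which completed work of Cahen and Parker [CP]. The classification gives six families $X_1,X_2,Y,N,Z,Z'$. One computes their isometry groups and then studies discrete subgroups family by family.

Maeta treated $X_1,X_2,Y$, and also $N$ for subgroups of the transvection group, using properness criteria and syndetic hulls. Kath and Lyko treated $N,Z,Z'$, using Selberg's lemma, syndetic hulls, and the theory of subgroups of $\mathrm{PSL}(2,\mathbb R)$ and its universal cover. (A preprint version of [Ma] asserts that the spaces $N$ have compact quotients. Our proof confirms the opposite conclusion of [KL].) Later, Hanounah [Ha] proved completeness results for closed manifolds modelled on some of these spaces.

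**What is new.** We replace the classification and all the group theory by two short lemmas: a normal form for the curvature (Lemma 2) and an application of Stokes' theorem (Lemma 3). They treat all the spaces at once, and they give a stronger statement in which completeness is not assumed.

**Theorem B.** *A closed, non-flat, locally symmetric manifold of signature $(2,2)$ with nilpotent Ricci operator is locally isometric to $P_1$ or $P_{-1}$.*

Obstructing compact quotients by invariant differential forms is an idea of Kobayashi–Ono [KoO] and Benoist–Labourie [BL], which Morita [Mo] extended to non-reductive groups. Lemma 3 is a direct argument of this kind for manifolds with a parallel null self-dual form, the null-Kähler manifolds of [Du]. The use of self-duality to study locally symmetric four-manifolds is classical; see [De] for the Einstein case.

## 2. Standard facts

We identify bivectors, 2-forms and skew endomorphisms by means of the metric, with $(x\wedge y)w=\langle y,w\rangle x-\langle x,w\rangle y$. For $\varphi,\psi\in\Lambda^2$ we write $|\varphi|^2=\langle\varphi,\varphi\rangle$, which may have either sign, and we write $\varphi\otimes\psi$ for the operator $\omega\mapsto\langle\varphi,\omega\rangle\psi$. The curvature operator $\mathcal R$ is the self-adjoint endomorphism of $\Lambda^2$ given by
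$$\mathcal R(x\wedge y)=R(x,y)=[\nabla_x,\nabla_y]-\nabla_{[x,y]}.$$

**(F1) Self-duality** ([Be, Chapter 1]; see [DW] for signature $(2,2)$). On an oriented manifold of signature $(2,2)$, the Hodge star gives a parallel orthogonal splitting $\Lambda^2=\Lambda^+\oplus\Lambda^-$. Pointwise this is $\mathfrak{so}(2,2)=\mathfrak{sl}_2(\mathbb R)\oplus\mathfrak{sl}_2(\mathbb R)$. On each summand the scalar product is a non-zero multiple of the Killing form. We have $\Lambda^+\wedge\Lambda^-=0$, and $\varphi\wedge\psi=\pm\langle\varphi,\psi\rangle\,\mathrm{vol}$ on $\Lambda^\pm$. Reversing the orientation exchanges $\Lambda^+$ and $\Lambda^-$. In block form,
$$
\mathcal R=\begin{pmatrix}A_+&B^*\\ B&A_-\end{pmatrix},\qquad \operatorname{tr}A_\pm=\tfrac14\,\mathrm{scal}.
$$
The off-diagonal part is $x\wedge y\mapsto\frac12(Sx\wedge y+x\wedge Sy)$, where $S$ is the trace-free Ricci operator.

If the Ricci operator is nilpotent, then $\mathrm{scal}=0$ and the off-diagonal part is nilpotent. Its square is $\operatorname{diag}(B^*B,BB^*)$, so in this case
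$$
\operatorname{tr}A_+=\operatorname{tr}A_-=\operatorname{tr}B^*B=0. \tag{1}
$$

**(F2) Holonomy** ([Be, Chapter 10], [CP]). Let $X$ be simply connected with $\nabla R=0$, and let $o\in X$. The holonomy algebra is $\mathfrak h=\operatorname{im}\mathcal R_o$. A tensor at $o$ extends to a parallel field if and only if $\mathfrak h$ annihilates it. If $X$ is symmetric, its transvection algebra is $\mathfrak g=\mathfrak h\oplus\mathfrak m$, where $\mathfrak m=T_oX$. The Killing form $K$ of $\mathfrak g$ satisfies $K(\mathfrak h,\mathfrak m)=0$ and $K(x,y)=-2\langle\mathrm{Ric}\,x,y\rangle$ for $x,y\in\mathfrak m$.

**(F3) The de Rham–Wu theorem** [Wu]. A parallel orthogonal splitting of the tangent bundle of a complete, simply connected pseudo-Riemannian manifold comes from a product decomposition.

**(F4) Cartan's theorem** [ON, Chapter 8]. A curvature-preserving linear isometry between tangent spaces of locally symmetric manifolds extends to a local isometry. If both manifolds are complete and simply connected, it extends to a global isometry.

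## 3. The two models and their compact quotients

**Curvature.** Put $\xi=\partial_v$, and regard elements $w\in E$ as constant vector fields on $P_\varepsilon$. The only non-zero covariant derivatives of coordinate fields are
$$
\nabla_{\partial_u}\partial_u=-\varepsilon z,\qquad \nabla_w\partial_u=\nabla_{\partial_u}w=\varepsilon\langle z,w\rangle\,\xi .
$$
Hence $R(\xi,\cdot)=0$, $R(E,E)=0$ and $R(w,\partial_u)=-\varepsilon\,w\wedge\xi$. If $p,q$ is a basis of null vectors of $E$ with $\langle p,q\rangle=1$, this reads
$$
\mathcal R=-\varepsilon\big((p\wedge\xi)\otimes(q\wedge\xi)+(q\wedge\xi)\otimes(p\wedge\xi)\big). \tag{2}
$$
The forms $p\wedge\xi$ and $q\wedge\xi$ are parallel, so $\nabla R=0$. The geodesic equations
$$\ddot u=0,\qquad \ddot z=\varepsilon\dot u^2z,\qquad \ddot v=-2\varepsilon\dot u\langle z,\dot z\rangle$$
have solutions for all time. So $P_\varepsilon$ is a symmetric space.

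The symmetric triple defining $X_1(\varepsilon,-\varepsilon,1)$ in [KL] has $\mathfrak m=\mathbb R\xi\oplus E\oplus\mathbb Re_1$, with $\xi$ central, $[E,E]=0$ and $(\operatorname{ad}e_1)^2|_E=\varepsilon$. It therefore has the same curvature tensor, with $e_1$ in place of $\partial_u$. By (F4) the two spaces are isometric.

**Compact quotients.** Put
$$
J=\begin{pmatrix}1&0\\0&-1\end{pmatrix}\ \text{ if }\varepsilon=1,\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}\ \text{ if }\varepsilon=-1 .
$$
In both cases $J$ is self-adjoint on $E$ and $J^2=\varepsilon$. We pass to the classical Rosen coordinates of a plane wave, which here are global:
$$\zeta=e^{-uJ}z,\qquad t=v+\tfrac12\langle Jz,z\rangle .$$
Since $e^{uJ}d\zeta=dz-Jz\,du$ and $dt=dv+\langle Jz,dz\rangle$, we get
$$
g_\varepsilon=2\,du\,dt+\langle e^{uJ}d\zeta,e^{uJ}d\zeta\rangle .
$$

Choose $T>0$ such that $e^{TJ}$ maps some lattice $L\subset E$ onto itself. For $\varepsilon=-1$, take $T=2\pi$. For $\varepsilon=1$, take $e^T+e^{-T}=3$, so that $e^{TJ}$ is conjugate to $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. The translations of $(\zeta,t)$ by $L\times\mathbb Z$ and the map
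$$(u,\zeta,t)\mapsto(u+T,\,e^{-TJ}\zeta,\,t)$$
are isometries. They generate a discrete group $(L\times\mathbb Z)\rtimes\mathbb Z$ that acts freely and properly. The quotient is a 3-torus bundle over the circle. This proves the "if" part of Theorem A.

## 4. The form of the curvature

The first lemma is well known.

**Lemma 1.** *An indecomposable non-semisimple symmetric space of signature $(2,2)$ is not flat and has nilpotent Ricci operator.*

*Proof.* The flat space $\mathbb R^{2,2}$ is a product, so it is excluded. The kernel and image of $\mathrm{Ric}^4$ are parallel, orthogonal and complementary. By (F3), $\mathrm{Ric}$ is therefore nilpotent or invertible.

Suppose it is invertible. By (F2), the kernel $\mathfrak r$ of the Killing form lies in $\mathfrak h$. Since $\mathfrak r$ is an ideal, $[\mathfrak r,\mathfrak m]\subset\mathfrak h\cap\mathfrak m=0$. But $\mathfrak h$ acts faithfully on $\mathfrak m$, so $\mathfrak r=0$. Then $\mathfrak g$ is semisimple, contrary to assumption. ∎

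**Lemma 2.** *Let $X$ be a simply connected, oriented, locally symmetric manifold of signature $(2,2)$ with nilpotent Ricci operator. Then there are non-zero parallel sections $\sigma$ of $\Lambda^+$ and $\tau$ of $\Lambda^-$, and constants $a,b,c$, such that*
$$
\mathcal R=(a\sigma+b\tau)\otimes\sigma+(b\sigma+c\tau)\otimes\tau . \tag{3}
$$

*Proof.* Work at a point $o$. The projection of $\mathfrak h=\operatorname{im}\mathcal R_o$ to $\Lambda^+_o\cong\mathfrak{sl}_2(\mathbb R)$ is the subalgebra
$$\mathfrak h^+=\operatorname{im}A_++\operatorname{im}B^*.$$
The operators $A_+$ and $B^*B$ are parallel, so they commute with $\operatorname{ad}\mathfrak h^+$.

Suppose that $\dim\mathfrak h^+\ge2$. Then, up to conjugation, $\mathfrak h^+$ contains the elements $h,e$ of the standard basis $h,e,f$ of $\mathfrak{sl}_2(\mathbb R)$. An operator commuting with $\operatorname{ad}h$ is diagonal in this basis. If it also commutes with $\operatorname{ad}e$, which maps $f\mapsto h\mapsto-2e$, then it is scalar. So (1) gives $A_+=0$ and $B^*B=0$.

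The second equation says that $\operatorname{im}B$ is totally null in the non-degenerate three-dimensional space $\Lambda^-_o$. Hence $\dim\mathfrak h^+=\operatorname{rk}B^*=\operatorname{rk}B\le1$, a contradiction.

Thus $\dim\mathfrak h^+\le1$, and the same holds for the projection to $\Lambda^-_o$. So $\mathfrak h\subset\mathbb R\sigma\oplus\mathbb R\tau$ for some non-zero $\sigma\in\Lambda^+_o$ and $\tau\in\Lambda^-_o$. Both commute with $\mathfrak h$, so both extend to parallel forms. Finally, $\mathcal R$ is parallel and self-adjoint with image in their span, so it has the form (3). ∎

## 5. The obstruction

**Lemma 3.** *Let $M$ be a closed oriented manifold of signature $(2,2)$, and let $\sigma\neq0$ be a parallel section of $\Lambda^+$ with $|\sigma|^2=0$. Suppose that the $\Lambda^+$-component of $R(x,y)$ is $F(x,y)\,\sigma$, where $F=a\sigma+\rho$ for a constant $a$ and a parallel section $\rho$ of $\Lambda^-$. Then $a=0$ and $|\rho|^2=0$.*

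*Proof.* Using a partition of unity, choose a section $\beta_0$ of $\Lambda^+$ with $\langle\sigma,\beta_0\rangle=1$. Then $\beta=\beta_0-\frac12|\beta_0|^2\sigma$ satisfies
$$
\langle\sigma,\beta\rangle=1,\qquad|\beta|^2=0. \tag{4}
$$
The section $\eta=[\sigma,\beta]$ vanishes nowhere, because linearly independent elements of $\mathfrak{sl}_2(\mathbb R)$ do not commute. By invariance of the Killing form, $\eta$ spans the orthogonal complement of $\sigma$ and $\beta$ in $\Lambda^+$. Differentiating (4) shows that $\nabla_x\beta$ lies in this complement. So there is a 1-form $\alpha$ on $M$ with
$$
\nabla_x\beta=\alpha(x)\,\eta .
$$
Since $\nabla$ is torsion-free, it follows that $d\beta=\alpha\wedge\eta$.

Next, $\nabla_x\eta=[\sigma,\nabla_x\beta]=\alpha(x)[\sigma,\eta]$. Hence, for vector fields $x,y$,
$$
\nabla_x\nabla_y\beta=x(\alpha(y))\,\eta+\alpha(x)\alpha(y)\,[\sigma,\eta].
$$
The last term is symmetric in $x$ and $y$, so $[R(x,y),\beta]=d\alpha(x,y)\,\eta$. By hypothesis, $[R(x,y),\beta]=F(x,y)\,\eta$. Thus $d\alpha=F$, and (F1) gives
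$$
\begin{aligned}
d(\alpha\wedge\beta)&=F\wedge\beta-\alpha\wedge\alpha\wedge\eta=a\,\mathrm{vol},\\
d(\alpha\wedge d\alpha)&=F\wedge F=-|\rho|^2\,\mathrm{vol}.
\end{aligned}
$$
By Stokes' theorem, the constants $a$ and $|\rho|^2$ vanish. ∎

## 6. Proofs of the theorems

*Proof of Theorem B.* Write the manifold as $M=\Gamma\backslash X$, where $X$ is its universal cover. We may replace $M$ by a finite cover, so we assume that $M$ is oriented. Write the curvature of $X$ as in (3). Then
$$
A_+=a\,\sigma\otimes\sigma,\qquad B^*B=b^2|\tau|^2\,\sigma\otimes\sigma .
$$

We claim that both coefficients vanish. Suppose not. Then $\sigma\otimes\sigma$ is a constant multiple of $A_+$ or of $B^*B$. It is therefore trace-free by (1), which means that $|\sigma|^2=0$. It is also $\Gamma$-invariant, which means that $\Gamma$ preserves $\sigma$ up to sign.

After passing to a cover of degree at most two, $\sigma$ descends to $M$. By (3), the $\Lambda^+$-component of $R(x,y)$ is $F(x,y)\sigma$ with $F=a\sigma+b\tau$. So $F$ and its $\Lambda^-$-component $\rho=b\tau$ descend as well. Lemma 3 now gives $a=b^2|\tau|^2=0$, a contradiction. This proves the claim.

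Reversing the orientation gives $c=b^2|\sigma|^2=0$ as well. Since $M$ is not flat, we conclude that
$$
\mathcal R=b\,(\sigma\otimes\tau+\tau\otimes\sigma),\qquad b\ne0,\qquad|\sigma|^2=|\tau|^2=0 .
$$

It remains to recognise this tensor at a point $o\in X$. Since $\sigma\wedge\sigma=\tau\wedge\tau=0$, the bivectors $\sigma$ and $\tau$ are decomposable and represent two distinct planes. Each plane equals its orthogonal complement, because $*\sigma=\sigma$ and $*\tau=-\tau$. The planes meet in a line, because $\sigma\wedge\tau=0$.

So $\sigma=p\wedge\xi$ and $\tau=q\wedge\xi$, where $\xi,p,q$ are linearly independent null vectors and $p,q\perp\xi$. There is no totally null three-dimensional subspace, so $\langle p,q\rangle\ne0$. Rescaling first $p$ and then $\xi$, we obtain $\langle p,q\rangle=1$ and formula (2) for some $\varepsilon=\pm1$.

By Witt's extension theorem, some linear isometry $T_oX\to T_0P_\varepsilon$ sends $\xi,p,q$ to the vectors of the same names in Section 3. It preserves curvature, so by (F4) it extends to a local isometry. ∎

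*Proof of Theorem A.* Compact quotients of $P_{\pm1}$ were constructed in Section 3. Conversely, suppose that $X$ is as in the theorem and has a compact quotient. By Lemma 1, the quotient satisfies the hypotheses of Theorem B, so $X$ is locally isometric to some $P_\varepsilon$. Both spaces are complete and simply connected, so they are isometric by (F4). ∎

**Remark (freeness is not needed).** Kath and Lyko also show, using Selberg's lemma, that Theorem A holds for proper cocompact actions of discrete groups that need not be free. Our proof gives this too.

Work on $X$ with $\Gamma$-invariant objects, and use finite-index subgroups in place of finite covers. Choose a non-negative $\chi\in C_c^\infty(X)$ with $\sum_{\gamma\in\Gamma}\gamma^*\chi=1$. In the proof of Lemma 3, replace $\beta_0$ by the invariant section $\sum_\gamma\gamma^*(\chi\beta_0)$. The final integration is replaced by the identity
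$$
\int_X\chi\,d\theta=-\sum_\gamma\int_X(\gamma^*\chi)\,d\chi\wedge\theta
=-\int_X\chi\;d\Big(\sum_\gamma(\gamma^{-1})^*\chi\Big)\wedge\theta=0,
$$
which holds for every invariant 3-form $\theta$ when $\Gamma$ preserves the orientation. Nothing else changes.
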